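\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,float,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\floatstyle{ruled}
\newfloat{algorithm}{htbp}{loa}
\floatname{algorithm}{Algorithm}

\newcommand{\kb}{\bar k}
\newcommand{\nh}{\hat n}
\newcommand{\Pp}{\mathbb P}
\newcommand{\E}{\operatorname{E}}
\newcommand{\F}{\mathbb F}
\newcommand{\bigO}{\mathcal O}
\newcommand{\ER}{\mathrm{ER}}
\newcommand{\PD}{\mathcal{PD}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Split}{\mathrm{Split}}

\title{\bfseries The Sharp Threshold for Non-Adaptive Learning of Erd\H{o}s--R\'enyi Graphs via Coupled Affine Designs}
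\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An edge-detecting query tells whether a chosen vertex set spans an edge of an unknown graph. We determine, with the leading constant, how many non-adaptive queries are needed to recover $G\sim\ER(n,q)$ exactly. Write $N=\binom n2$ and $\kb=qN$. Whenever $q\le1/2$ and $\kb\to\infty$, the threshold is $\min\{T^*,N\}$, where
\[
T^*=\max\Bigl\{\kb\log_2\frac N{\kb},\ \frac{\kb\log_2\kb}{\ln2}\Bigr\}.
\]
This is the known threshold for group testing on $N$ items with arbitrary tests, so the restriction to vertex sets costs nothing to first order. Our scheme attains it with $\bigO(n^2)$ decoding time, and with $\bigO(\kb\log n)$ decoding time once lookup tables of polynomial size have been computed from the design. A second scheme decodes in $\bigO(\kb\log n)$ time without such tables. It attains the threshold for $\kb\ge N^{2/3}$ and is within a factor $1.95$ of it for all $\kb$. The main new ingredients are an edge colouring that makes spatial coupling possible with clique-shaped tests, and a correction step that reuses the queries of an approximate decoder.
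\end{abstract}

\section{Introduction}

A graph on a known vertex set can be probed by \emph{edge-detecting queries}: one names a set of vertices and learns whether it spans an edge. The model describes, for instance, a search for reacting pairs among chemicals~\cite{BGK05}. It is group testing with the $N=\binom n2$ vertex pairs as items, except that every test must consist of all pairs inside some vertex set. We ask how much this restriction costs.

For adaptive queries it costs little, since $k\log_2(N/k)+\bigO(k)$ of them find any graph with $k$ edges~\cite{J02}. For non-adaptive queries, which are all chosen in advance, the worst case requires $\Omega(\min\{k^2\log n,n^2\})$ even if a small error probability is allowed~\cite{AB19}.

Li, Fresacher and Scarlett~\cite{LFS19} showed that random graphs are much easier. For $G\sim\ER(n,q)$ with $\kb=qN=\Theta(n^{2\theta})$ and fixed $\theta\in(0,1)$, their Definite Defectives (DD) decoder succeeds with about $2e\max\{\theta,1-\theta\}\,\kb\ln n$ queries. Later work improved the decoding time. Ta and Scarlett~\cite{TS25} reached $\bigO(\kb^{1+\delta}\log n)$ time with $\bigO(\kb\log n)$ queries. Ta~\cite{Ta26} then reached $\bigO(\kb\log n)$ for both quantities, whenever $\kb\to\infty$ and $\kb=o(n^2)$. These fast schemes have large constants in the query count, and the optimal constant was not known for any $\theta$, even with unlimited computation.

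We find this constant over the whole range of $\kb$, and we attain it with fast decoders.

\paragraph{Challenges.}
The optimal designs for group testing~\cite{CGHL21} arrange the items along a line and let each test draw from a short stretch of it. A test that contains $\{u,v\}$ and $\{u',v'\}$ must here also contain $\{u,v'\}$, so this arrangement is not directly available. Moreover, the threshold is the \emph{maximum} of two terms. One pays for finding most edges, and the other ensures that no edge is hidden by the rest. The same queries must therefore serve both purposes, and a failure probability of $o(1/\kb)$ per edge must be proved although early decoding errors depend on those queries.

\subsection{Main Result and Contributions}

With $\log$ denoting the binary logarithm, put
\begin{equation}\label{eq:T}
T^*:=\max\Bigl\{\kb\log\frac N{\kb},\ \frac{\kb\log\kb}{\ln2}\Bigr\},
\qquad
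T^\circ:=\frac{\kb}{\ln2}\max\Bigl\{\log\kb,\ \log\frac N{\kb}+\frac12\log\kb\Bigr\}.
\end{equation}
The formal statements are Theorems~\ref{thm:main} and~\ref{thm:split}.
\begin{quote}
\textbf{Main result.} Let $q\le1/2$ and $\kb\to\infty$, and fix $\epsilon>0$. Exact non-adaptive recovery of $G\sim\ER(n,q)$ is possible with $(1+\epsilon)\min\{T^*,N\}$ queries and impossible with $(1-\epsilon)\min\{T^*,N\}$. After polynomial-time preprocessing of the design, the decoder runs in time $\bigO(\kb\log n)$.
\end{quote}
The impossibility half follows from the group testing bound of Bay, Price and Scarlett~\cite{BPS22}. Our contributions are on the algorithmic side.
\begin{enumerate}[label=(\roman*),itemsep=2pt]
\item \emph{The optimal constant.} For $\kb=\Theta(n^{2\theta})$, the bound of~\cite{LFS19} exceeds $T^*$ by a factor between $e\ln^22\approx1.31$ and $e\ln2\approx1.88$, depending on $\theta$. We close this gap, and we also cover $\kb=n^{o(1)}$ and $\kb=n^{2-o(1)}$.
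\item \emph{Fast decoding without tables.} In the computational model of~\cite{Ta26}, we obtain $\bigO(\kb\log n)$ time with $(1+\epsilon)T^\circ$ queries. Here $T^\circ=T^*$ for $\kb\ge N^{2/3}$, and always $T^\circ\le(\frac12+\frac1{\ln2})T^*<1.95\,T^*$.
\item \emph{Spatial coupling for pairs.} An explicit edge colouring lets clique-shaped tests reproduce the one-dimensional coupling used in group testing.
\end{enumerate}
One question stays open. For $\kb<N^{2/3}$, we do not obtain $T^*$ queries and $\bigO(\kb\log n)$ time together without the tables, whose size is a power of $n$ with exponent depending on $\epsilon$.

\begin{table}[htbp]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|c|c|}
\hline
\textbf{Reference}&\textbf{Queries}&\textbf{Decoding time}&\textbf{Regime}\\\hline
DD~\cite{LFS19}&$(1+\epsilon)2e\max\{\theta,1-\theta\}\kb\ln n$&$\bigO(n^2\kb\log n)$&$\kb=\Theta(n^{2\theta})$\\\hline
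\cite{TS25}&$\bigO(\kb\log n)$&$\bigO(\kb^{1+\delta}\log n)$&$\kb=\Theta(n^{2\theta})$\\\hline
\cite{Ta26}&$\bigO(\kb\log n)$&$\bigO(\kb\log n)$&$1\ll\kb\ll n^2$\\\hline
\textbf{Theorem~\ref{thm:main}}&$\min\{(1+\epsilon)T^*,N\}$&$\bigO(n^2)$&$1\ll\kb\le N/2$\\
\quad with tables&$\min\{(1+\epsilon)T^*,N\}$&$\bigO(\kb\log n)$&$1\ll\kb\le N/2$\\\hline
\textbf{Theorem~\ref{thm:split}}&$\min\{(1+\epsilon)T^\circ,N\}$&$\bigO(\kb\log n)$&$1\ll\kb\le N/2$\\\hline
\end{tabular}
\caption{Non-adaptive schemes with vanishing error probability.}
\end{table}

\subsection{Related Work}

\emph{Learning graphs and hypergraphs.}
The closest work is~\cite{Ta26}. We take from it the affine query families, the separation argument for two tests, and the idea of bounding the total decoding work through centred stage errors. The block hierarchy comes from~\cite{TS25}. Near-constant-weight designs for graphs were proposed as a direction in~\cite{LFS19}. Random hypergraphs are studied in~\cite{ART25,PT26}.

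\emph{Optimal group testing.}
The DD rule is due to~\cite{ABJ14}, and~\cite{JAS19} showed the benefit of placing all items in nearly the same number of tests. Coja-Oghlan, Gebhard, Hahn-Klimroth and Loick~\cite{CGHL21} found the sharp threshold, which~\cite{BPS22} extended to all sparsities. The algorithm of~\cite{CGHL21} uses spatial coupling, a technique from coding theory~\cite{FZ99,KRU11}. We follow its plan: decode a seed, proceed along the coupling with a weighted count of unexplained positive tests, and then correct the remaining errors. Our design and our analysis of error propagation are different.

\emph{Efficiently decodable group testing.}
Non-adaptive binary splitting was introduced in~\cite{CN20,PS20}. For $K$ defectives among $N$ items, Wang, Gabrys and Guruswami~\cite{WGG24} tuned it to $(1+\epsilon)K\ln N/\ln^22$ tests with $\bigO(K\log N)$ time, by making about half of the tests positive, as we do. They asked how far this constant can be reduced. Edge-detecting queries are valid group tests, so our theorems also apply to $\binom n2$ independently defective items. When $\kb=\Theta(n^{2\theta})$, both $T^\circ$ and $T^*$ have a smaller constant.

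\subsection{Technical Overview}

\emph{Splitting with shared tests.}
An affine family puts almost every pair in exactly one test, and we tune it so that a test is negative with probability about $1/2$. Each family then halves the number of false candidates. We stop refining and filtering when $o(\sqrt{\kb})$ false pairs remain, and apply the DD rule to \emph{all} families, including those at coarse levels. This gives $T^\circ$.

\emph{Coupling through a colouring.}
For $T^*$ we split the vertices into a constant number of classes and colour the pairs of classes. A \emph{window} is a clique of classes whose colours are consecutive, and each family is confined to one window. Every coloured pair occupies every position of a window equally often. If the colours are decoded in order, a family then supplies on average almost one nat of evidence about a pair, rather than one bit.

\emph{Decoding a cell.}
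A short run of splitting locates the edges up to small \emph{cells}. All pairs in a cell use the same $\bigO(\log n)$ tests. The cell can therefore be decoded by scanning its pairs or by one table lookup.

\emph{Controlling errors.}
We divide the families into a constant number of \emph{folds}. For each fold, we define a small set of possible errors without looking at that fold. By independence, these errors disturb few of the fold's tests in any given cell. An induction shows that all actual errors lie in each of these sets. A final count of unexplained tests then removes them.

\paragraph{Organization.}
Section~\ref{sec:prelim} gives the model and the typical graphs, Section~\ref{sec:design} the two schemes, and Section~\ref{sec:analysis} their analysis. The appendices contain the deferred proofs.

\section{Problem Setup and Preliminaries}\label{sec:prelim}

\paragraph{Notation.}
We write $[n]=\{1,\dots,n\}$ and $\Ent$ for the binary entropy function in bits. A \emph{pair} is a two-element subset of $[n]$. ``With high probability'' (w.h.p.) means with probability $1-o(1)$. Implied constants may depend on $\epsilon$, and $n$ is always sufficiently large.

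\paragraph{Queries and recovery.}
In $G=([n],E)\sim\ER(n,q)$, each pair is an edge independently with probability $q$. A query, or \emph{test}, is a vertex set. It is \emph{positive} if it contains an edge, and \emph{negative} otherwise. A design is a possibly random list of queries, chosen independently of $G$ with knowledge of $n$ and $q$. The decoder sees the design and the outcomes and must output $E$.

\paragraph{Sparsity regime.}
We assume $q\le1/2$ and $\kb\to\infty$. Note that
\begin{equation}\label{eq:order}
(1-o(1))\,\kb\log n\le\tfrac12\kb\log N\le T^*\le T^\circ\le\kb\log N/\ln2 .
\end{equation}
If the query budget $(1+\epsilon)T^*$ or $(1+\epsilon)T^\circ$ is at least $N$, we query every pair and decode in time $\bigO(N)=\bigO(\kb\log n)$. In constructing the schemes we may thus assume $\kb\log n=\bigO(n^2)$, and in particular $\kb=o(n^2)$.

\subsection{Mathematical and Computational Assumptions}

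As in~\cite{Ta26}, we use a word-RAM with $\Theta(\log n)$-bit words. The design and the outcomes are stored in arrays, and arithmetic in $\F_p$ for $p=\bigO(\sqrt{\kb})$ takes constant time, using a stored list of inverses. The word \emph{tables} refers only to the additional arrays in Theorem~\ref{thm:main}(ii). They are computed from the design before any outcome is seen.

\subsection{Levels and Cells}

Let $\nh:=2^{\lceil\log n\rceil}$. A \emph{level} is a power of two $g\le\nh$. Its \emph{blocks} are the $g$ residue classes of $[n]$ modulo $g$, each of size at most $\nh/g\le2n/g$. A \emph{cell} is an unordered pair $c=\{A,A'\}$ of blocks of one level. We allow $A=A'$, and then call $c$ \emph{diagonal}. Put $\spn(c):=A\cup A'$. At each level, a pair \emph{belongs} to the cell formed by the blocks of its two vertices. For levels $g\le g'$, each cell at level $g'$ has one parent at level $g$, and each cell at level $g$ has at most $(g'/g)^2$ children at level $g'$.

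A cell is \emph{defective} if its span contains an edge. An edge is \emph{internal} if its cell is diagonal, and \emph{crowded} if the span of its cell contains another edge. Let $H_g$ and $K_g$ count the internal and the crowded edges at level $g$. Both are non-increasing in $g$, and at most $|E|+gH_g$ cells are defective.

Let $g_0$ be the smallest level that is at least $\min\{\nh,\sqrt{\kb}\,(\log n)^{1/4}\}$, and let $D:=\lceil\kb^{1/4}+24\kb/g_0\rceil$. Then
\begin{equation}\label{eq:g0}
g_0/\sqrt{\kb}\to\infty,\qquad g_0^2\le4\kb\sqrt{\log n},\qquad D=o(\sqrt{\kb}).
\end{equation}
A level $g\ge g_0$ is \emph{regular} if $g=\nh$ or $g\notin(\kb/\log n,\ \kb\log n)$.

\subsection{Typical Graphs}

\begin{definition}\label{def:typ}
Fix a power of two $h$, a constant $\eta>0$ and a sequence $\epsilon_n\to0$. A graph is \emph{typical} if the following hold, where $g$ ranges over the levels $g\ge g_0$.
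\begin{enumerate}[label=(T\arabic*),itemsep=1pt]
\item The number of edges in each cell at level $h$ is within a factor $1\pm\epsilon_n$ of its expectation.
\item Each block at level $g_0$ meets at most $D$ edges, $H_{g_0}\le\epsilon_n\sqrt{\kb}$, and $K_{g_0}\le\epsilon_n\kb$.
\item $gH_g\le3\kb$ for $g\le\kb/\log n$, and $H_g=0$ for $g\ge\kb\log n$. Over the remaining levels, $\sum gH_g\le\kb\sqrt{\log n}$.
\item $\sum_g g^2K_g\le\kb^2\log^2n$.
\item If $g\ge\min\{\nh,\sqrt{\kb}\,n^\eta\}$, every span at level $g$ contains at most $r:=\lceil2/\eta\rceil$ edges.
\end{enumerate}
\end{definition}

A typical graph has $(1+o(1))\kb$ edges, and at most $5\kb$ defective cells at each regular level.

\begin{lemma}\label{lem:typ}
For all fixed $h$ and $\eta$ there is a sequence $\epsilon_n\to0$ such that $G$ is typical w.h.p.
\end{lemma}

The proof is in Appendix~\ref{app:typ}.

\section{Coupled Affine Approach for Graph Learning}\label{sec:design}

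Both schemes are built from the affine families of~\cite{Ta26}. Let $p$ be a prime, and let some disjoint vertex sets, called \emph{atoms}, be given. An \emph{affine family} gives each atom an independent line $\{(z,\lambda z+\lambda'):z\in\F_p\}$, with $(\lambda,\lambda')$ uniform in $\F_p^2$. It has one query for each of the $p^2$ points of the plane: the union of the atoms whose lines pass through that point.

\begin{fact}\label{fact:aff}
\begin{enumerate}[label=(\roman*),itemsep=1pt]
\item A random line passes through a given point with probability $1/p$. These events are independent for two points with different first coordinates.
\item Two independent lines have different slopes with probability $1-1/p$. They then meet in one point, computable in constant time. Given one line and a different slope for the other, the first coordinate of this point is uniform.
\item If each vertex of a simple graph with $m'$ edges and maximum degree at most $D$ is kept independently with probability $1/p$, then the probability that no edge is kept lies between $(1-p^{-2})^{m'}$ and $\exp(-m'/p^2+m'D/p^3)$.
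\end{enumerate}
\end{fact}

Parts (i) and (ii) are linear algebra. Part (iii) is the Harris inequality together with Janson's inequality~\cite[Chapters 6 and 8]{AS16}.

To \emph{register} a pair in a family is to increase a counter at every query that contains it. This costs $\bigO(1)$ if its two vertices have different lines, and $\bigO(p)$ otherwise.

\subsection{The Splitting Scheme}\label{sec:split}

The procedure $\Split(b,g,\tau)$ takes a constant integer $b\ge1$, a regular level $g$, and a positive integer $\tau=\bigO(\log n)$. Put
\[
g_t:=\min\{2^{bt}g_0,g\},\qquad t_*:=\lceil\log(g/g_0)/b\rceil,\qquad J:=t_*+\tau .
\]
Let $p_0$ be the least prime that is at least $\sqrt{\kb/\ln2}$. By the prime number theorem, $p_0^2=(1+o(1))\kb/\ln2$.

\paragraph{Testing.}
Each stage $t=0,\dots,J-1$ has $2b+4$ independent affine families over $\F_{p_0}$, whose atoms are the blocks at level $g_t$. \emph{Fold} $f$ consists of the $f$-th family of every stage. In each family, every block also receives an independent spare line, which does not affect the queries. The \emph{lines of a cell} $\{A,A'\}$ are the lines of $A$ and $A'$ if $A\ne A'$, and the line and the spare line of $A$ otherwise. If their slopes differ, the query at their intersection is the \emph{test of the cell}, and it contains the span. Otherwise the cell has no test in this family.

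\paragraph{Decoding.}
Let $\PD_0$ consist of all cells at level $g_0$. At stage $t$, discard each cell of $\PD_t$ that has a negative test in a family of this stage. Let $\PD_{t+1}$ consist of the children at level $g_{t+1}$ of the remaining cells; if $g_{t+1}=g_t$, a cell is its own only child. Return $\PD_J$.

\begin{algorithm}[htbp]
\caption{Splitting scheme}\label{alg:split}
\begin{enumerate}[itemsep=1pt]
\item Fix $\eta>0$ and $b$ with $(1+2/b)(1+\eta)<1+\epsilon$. Put $\Lambda:=T^\circ\ln2/\kb$ and
\[
\tau:=\bigl\lceil\bigl(\Lambda-\log(N/\kb)+\eta\log n\bigr)/(2b)\bigr\rceil .
\]
\item Run $\Split(b,\nh,\tau)$. Let $S$ be the set of pairs that belong to a returned cell.
\item Register every pair of $S$ in every family. Output $x\in S$ if, in some family of some stage, the test of the cell of $x$ contains no other pair of $S$.
\end{enumerate}
\end{algorithm}

\subsection{The Coupled Scheme: Testing Procedure}\label{sec:test}

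Put $\eta:=\min\{\epsilon/53,1/80\}$. For an integer $L$, let $s:=\binom L2$ and define
\[
\mu_\rho:=\Bigl(\frac1L+\frac{2\rho}{L^2}\Bigr)\ln2\quad(0\le\rho\le s),\qquad
a_\rho:=e^{-\mu_{\rho-1}},\quad w_\rho:=\ln\frac{a_\rho}{a_\rho-1/2}\quad(1\le\rho\le s).
\]
Then $\mu_s=\ln2$ and $0<w_1\le\dots\le w_s<\infty$.

\begin{lemma}\label{lem:info}
The average $I_L:=\frac1s\sum_{\rho=1}^sa_\rho w_\rho$ satisfies $\liminf_{L\to\infty}I_L\ge1$.
\end{lemma}

This lemma and the next are proved in Appendix~\ref{app:def}. We now fix the following constants, in order.
\begin{itemize}[itemsep=1pt]
\item Powers of two $L\ge1/\eta$ and $P\ge s/\eta$ with $I_L\ge1-\eta$, and $h:=LP^L$.
\item An integer $M\ge8$ such that $\delta:=1/M$ satisfies $\delta w_s\le\eta/2$ and $\Ent(4\delta)+4\delta\le\eta$.
\item $\xi:=\min\{\eta e^{-w_s}/3,\ 2^{-7M}\}$ and $Q:=\lceil2r/\xi\rceil$, with $r$ from (T5).
\end{itemize}
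Let $g$ be the smallest regular level that is at least $\min\{\nh,\sqrt{\kb}\,n^\eta\}$. Then $g\le4\sqrt{\kb}\,n^\eta\log^2n$.

\paragraph{Colours and windows.}
The blocks at level $h$ are called \emph{classes}. In the coupled scheme, the words block and cell refer to level $g$, so every block lies within a class. Label the classes by $(i,\mathbf u)\in[L]\times\mathbb Z_P^L$, and call $i$ the \emph{part} of the class. Two classes $(i,\mathbf u)$ and $(i',\mathbf u')$ with $i\ne i'$ receive the \emph{colour}
\[
u_{i'}+u'_i\pmod P,\qquad\text{represented in }\{1,\dots,P\}.
\]
A \emph{window} is a set of $L$ classes, one from each part, whose $s$ colours are $\chi+1,\dots,\chi+s$ modulo $P$ in some order, for some $\chi$. As $s<P$, the residue $\chi$ is unique. The two classes with colour $\chi+\rho$ have \emph{rank} $\rho$ in this window. Pairs and cells inherit the colour and rank of their classes. Pairs inside a single class have rank $0$.

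\begin{lemma}\label{lem:win}
There is a constant $\nu\ge1$ such that, for each $\rho\in[s]$, any two classes from different parts have rank $\rho$ in exactly $\nu$ windows. The number of windows is $\nu s(h/L)^2$.
\end{lemma}

A pair of classes, a cell or a pair of vertices is \emph{ordinary} if it joins different parts and has colour greater than $s$. Otherwise it is \emph{exceptional}.

Put $\Delta_*:=T^*\ln2/\kb=\max\{\ln(N/\kb),\log\kb\}$. Let $m$ be the least multiple of $M$ with
\[
\Delta:=\nu sm\ge(1+10\eta)\Delta_* .
\]
Thus $\frac12\log n\le\Delta=\bigO(\log n)$. Let $p$ be the least prime that is at least $(L/h)\sqrt{\kb/\ln2}$. The design is Algorithm~\ref{alg:test}, with all random choices independent.

\begin{algorithm}[htbp]
\caption{Coupled testing procedure}\label{alg:test}
\begin{enumerate}[itemsep=1pt]
\item \emph{Seed.} For every exceptional pair of distinct classes, issue the queries of Theorem~\ref{thm:split}, with $\epsilon=1$, on the union of the two classes.
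\item \emph{Localization.} Issue the queries of $\Split(1,g,\lceil\eta\log n\rceil)$.
\item \emph{Coupled families.} For each window, issue $m$ affine families over $\F_p$. In each family, every vertex of the window draws a uniform symbol from $[Q]$, and the symbols split each block of the window into $Q$ atoms, some of which may be empty. Divide the $m$ families equally among $M$ \emph{folds}.
\end{enumerate}
\end{algorithm}

An ordinary cell lies in the windows of exactly $\Delta$ coupled families, which we call \emph{its} families. Each fold contains $\delta\Delta$ of them, with all ranks $1,\dots,s$ equally represented. In such a family, the \emph{test of a pair} $x$ in the cell is the query at the intersection of the lines of its two atoms, provided their slopes differ. The cell has at most $Q^2$ \emph{tests} in the family, one for each choice of an atom from each of its blocks.

\subsection{The Coupled Scheme: Decoding Procedure}

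The decoder is Algorithm~\ref{alg:dec}, where $D_0:=(D\sqrt{\kb})^{1/2}$. By~\eqref{eq:g0}, $D=o(D_0)$ and $D_0=o(\sqrt{\kb})$.

\begin{algorithm}[htbp]
\caption{Coupled decoder}\label{alg:dec}
\begin{enumerate}[itemsep=2pt]
\item Decode the seed queries, and let $E_1$ be the set of exceptional edges found.
\item Decode the localization queries, and let $\cC$ be the set of ordinary cells returned. Obtain $\cC_0$ from $\cC$ by deleting every cell with a block that lies in more than $D_0$ cells of $\cC$.
\item Process the cells $c\in\cC_0$ in increasing order of colour. For a pair $x$ in $c$, a family of $c$ in which $x$ has rank $\rho$ contributes $w_\rho$ to the \emph{score} $\sigma(x)$ if the test of $x$ exists, is positive, and contains no pair of $E_1$ of rank less than $\rho$. \emph{Accept} $x$ if it has no negative test and $\sigma(x)\ge(1-5\eta)\Delta$. Add the first accepted pair of $c$, if there is one, to $E_1$.
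\item For each $c\in\cC$ and each pair $x$ in $c$, let $U(x)$ count the families of $c$ in which the test of $x$ exists, is positive, and contains no pair of $E_1$ outside $c$. Output all such $x$ with $U(x)\ge3\delta\Delta$, together with the edges from Step 1.
\end{enumerate}
\end{algorithm}

If $x$ has colour $\chi>s$ and rank $\rho$, then the ranks $1,\dots,\rho-1$ carry the colours $\chi-\rho+1,\dots,\chi-1$, without wrapping around. Hence all pairs of smaller rank have been dealt with when Step 3 reaches $x$.

\section{Algorithmic Guarantees}\label{sec:analysis}

\begin{theorem}\label{thm:main}
Let $G\sim\ER(n,q)$ with $q\le1/2$ and $\kb\to\infty$, and fix $\epsilon>0$.
\begin{enumerate}[label=(\roman*),itemsep=1pt]
\item There is a non-adaptive design with at most $\min\{(1+\epsilon)T^*,N\}$ queries from which, w.h.p., $E$ is recovered exactly in time $\bigO(n^2)$.
\item With tables computed from this design in time $n^{\bigO(1)}$, the decoding time is $\bigO(\kb\log n)$ w.h.p.
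\item Every non-adaptive scheme with at most $(1-\epsilon)\min\{T^*,N\}$ queries recovers $E$ with probability $o(1)$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:split}
Under the same assumptions, there is a non-adaptive design with at most $\min\{(1+\epsilon)T^\circ,N\}$ queries from which, w.h.p., $E$ is recovered exactly in time $\bigO(\kb\log n)$ without tables.
\end{theorem}

In Sections~\ref{sec:one}--\ref{sec:coupled} we fix a typical graph, and probabilities refer to the design. All estimates are uniform over typical graphs, so Lemma~\ref{lem:typ} transfers them to $G\sim\ER(n,q)$. For Theorem~\ref{thm:split} we may take $h=1$ in Definition~\ref{def:typ}.

\subsection{One-Family Estimates}\label{sec:one}

In a family of $\Split$, let $\cB_c$ be the event that the cell $c$ has no test, or that its test contains an edge not contained in $\spn(c)$. A non-defective cell survives the family exactly when $\cB_c$ occurs.

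\begin{lemma}\label{lem:half}
There is $\pi$ with $\frac12\le\pi\le\frac12+o(1)$ such that, in every family of $\Split$ and for all distinct cells $c,c'$ at its level,
\[
\Pp[\cB_c]\le\pi,\qquad\Pp[\cB_c\cap\cB_{c'}]\le\pi^2 .
\]
\end{lemma}

\begin{proof}
Condition on the lines of $c$, with different slopes. Each block outside $c$ joins the test independently with probability $1/p_0$. Consider the edges not contained in $\spn(c)$. By (T2), at most $2D+H_{g_0}=o(p_0)$ of them meet the span or are internal, and each of these lies in the test with probability $1/p_0$. By Fact~\ref{fact:aff}(iii), all the others are avoided with probability at least $(1-p_0^{-2})^{|E|}=\frac12-o(1)$. The conditional probability of $\cB_c$ is therefore at most some $\pi_0=\frac12+o(1)$.

Call $c$ and $c'$ \emph{separated} if both have tests, the two points have different first coordinates, and no block that belongs to only one of the cells joins the test of the other. One of the lines of $c'$ is not a line of $c$. Hence Fact~\ref{fact:aff} bounds the probability of non-separation by $(2+1+4)/p_0$. Condition on lines of $c$ and $c'$ that are separated. Each remaining block joins the two tests independently, so $\cB_c$ and $\cB_{c'}$ are conditionally independent. Each has conditional probability at most $\pi_0$, since excluding blocks from a test cannot add an edge. Take $\pi:=\max\{\frac12,\ \pi_0+1/p_0,\ (\pi_0^2+7/p_0)^{1/2}\}$.
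\end{proof}

Next consider an ordinary pair $x$ and one of its coupled families. For $0\le\rho\le s$, let $\cA_\rho(x)$ be the event that $x$ has a test and that this test contains no edge $y\ne x$ of rank at most $\rho$.

\begin{lemma}\label{lem:poisson}
We have $|\Pp[\cA_\rho(x)]-e^{-\mu_\rho}|\le\xi$. Moreover, the test of $x$ contains an edge $y\ne x$ from the cell of $x$ with probability at most $\xi$.
\end{lemma}

\begin{proof}
Let $c$ be the cell of $x$. By (T5), at most $r$ edges $y\ne x$ lie in $\spn(c)$. Each has an endpoint outside $x$, which falls into an atom of $x$ with probability $1/Q$. So, except with probability $r/Q+1/p\le\xi/2+o(1)$, the pair $x$ has a test and every edge $y\ne x$ has an endpoint outside the two atoms of $x$. Condition on all symbols and on the two lines of $x$, with these properties. The other atoms of the window join the test independently with probability $1/p$.

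At most $2D+H_{g_0}=o(p)$ edges meet $\spn(c)$ or are internal. With conditional probability $1-o(1)$, none of them other than $x$ lies in the test. This proves the second claim.

By (T1), the window has $(1+o(1))(L+2\rho)\kb/h^2=(1+o(1))\mu_\rho p^2$ edges of rank at most $\rho$. Remove the $o(p)$ edges just considered. The rest join distinct atoms, and all but $K_{g_0}=o(p^2)$ of them are alone in their cells. They therefore induce a simple graph on the atoms with $(1+o(1))\mu_\rho p^2$ edges and maximum degree at most $D=o(p)$. By Fact~\ref{fact:aff}(iii), the test avoids them with probability $e^{-\mu_\rho}+o(1)$.
\end{proof}

\subsection{Global Analysis of the Splitting Scheme}

\begin{lemma}\label{lem:split}
The procedure $\Split(b,g,\tau)$ returns every defective cell at level $g$ and runs in time $\bigO(\kb\log n)$ w.h.p. The expected number of non-defective cells returned is $\bigO(4^{-b\tau}\kb\sqrt{\log n})$. This last bound also holds if the decoder ignores one fold.
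\end{lemma}

\begin{proof}
The parent of a defective cell is defective, and all tests of a defective cell are positive. This gives the first claim.

Let $Z_t:=|\PD_t|$, let $\beta_t$ be the number of defective cells at level $g_t$, and let $X_t$ count the non-defective cells that survive stage $t$. Each non-regular level is used at most once, so (T3) and~\eqref{eq:g0} give
\[
Z_0+\max_t\beta_t=\bigO(\kb\sqrt{\log n}),\qquad\sum_{t<J}\beta_t=\bigO(\kb\log n).
\]
Write $\E_t$ for expectation given the earlier stages. Since $\pi^{2b+3}\le4^{-b-1}$, Lemma~\ref{lem:half} yields the following, even if one fold is ignored:
\begin{equation}\label{eq:rec}
Z_{t+1}\le4^b(\beta_t+X_t),\qquad\E_t[X_t]\le4^{-b-1}Z_t,\qquad\E_t[X_t^2]\le Z_t+(4^{-b-1}Z_t)^2 .
\end{equation}
Let $\|\cdot\|$ be the $L^2$ norm. Using $4^b\sqrt z\le z/4+16^b$, we obtain
\[
\|Z_{t+1}\|\le4^b\beta_t+4^b\sqrt{\|Z_t\|}+\tfrac14\|Z_t\|\le\tfrac12\|Z_t\|+4^b\beta_t+16^b .
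\]
Hence $\max_t\|Z_t\|=\bigO(\kb\sqrt{\log n})$ and $\sum_t\|Z_t\|=\bigO(\kb\log n)$. A non-defective cell of $\PD_{t_*}$ survives the last $\tau$ stages with probability at most $4^{-b\tau}$. This proves the claims on non-defective cells.

The terms of $R:=\sum_{t<J}(X_t-\E_t[X_t])$ are martingale differences, so
\[
\E[R^2]\le\sum_t\|Z_t\|^2=\bigO(\kb^2\log^{3/2}n).
\]
Thus $R\le\kb\log n$ w.h.p. Summing~\eqref{eq:rec} over $t$ gives $\frac34\sum_{t\le J}Z_t\le Z_0+4^b\sum_t\beta_t+4^bR$, which is then $\bigO(\kb\log n)$. Each candidate takes constant time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:split}]
We analyse Algorithm~\ref{alg:split}. By~\eqref{eq:g0}, $2bt_*=\log(N/\kb)+\bigO(\log\log n)$, and hence $2bJ=\Lambda+\eta\log n+\bigO(\log\log n)$. Also $\Lambda\ge(1-o(1))\log n$. The number of queries is therefore
\[
(2b+4)Jp_0^2\le(1+2/b)(1+\eta+o(1))\,T^\circ\le(1+\epsilon)T^\circ .
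\]
Below, $\Gamma$ denotes a factor $(\log n)^{\bigO(1)}$ that may change from line to line. The definition of $\Lambda$ gives
\begin{equation}\label{eq:tau}
4^{-b\tau}\le\kb^{-1/2}n^{-\eta},\qquad4^{-bJ}\le\Gamma\,\kb^{-1}n^{-\eta}.
\end{equation}
Write $c_t(x)$ for the cell of a pair $x$ at level $g_t$. Then $x\in S$ exactly when no $c_t(x)$ has a negative test at stage $t$. In particular $E\subseteq S$. An output pair is the only member of $S$ in a positive test, so it is an edge. It remains to show that every edge is output and to bound the time.

\emph{False survivors rarely interfere.}
Let $F_f\supseteq S\setminus E$ be the set of non-edges that survive when fold $f$ is ignored. By Lemma~\ref{lem:split}, \eqref{eq:tau} and Markov's inequality, w.h.p.\ $|F_f|\le\sqrt{\kb}\,n^{-\eta/2}$ for all $f$. Call a family at stage $t$ in fold $f$ \emph{disturbed} for an edge $x$ if the test of $c_t(x)$ contains a pair of $F_f$ not contained in $\spn(c_t(x))$.

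Condition on the families outside fold $f$, which determine $F_f$, and suppose that the size bound holds. The families in the fold are then disturbed for $x$ independently, each with probability at most $|F_f|/p_0\le n^{-\eta/2}$. At least $d:=\lceil6/\eta\rceil$ of them are disturbed with probability at most $J^dn^{-3}$. So w.h.p.\ every edge has at most $d':=(2b+4)d$ disturbed families in total. We bound the probability that this holds and some edge is missed.

For an edge $x$, let $t_1(x)$ be the first stage at which $x$ is neither internal nor crowded. Let $t_2(x)$ be the first stage $t\ge t_1(x)$ at which $\spn(c_t(x))$ contains no other pair of $S$. Both are at most $t_*$, and both properties persist at later stages. If $x$ is missed, then $\cB_{c_t(x)}$ occurs in every undisturbed family of every stage $t\ge t_2(x)$; otherwise that family would certify $x$. There are at most $\Gamma$ choices for the set of disturbed families.

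\emph{The case $t_2(x)=t_1(x)$.}
The stage $t_1(x)$ is determined by $G$. By Lemma~\ref{lem:half}, $x$ is missed in this way with probability at most $\Gamma4^{-b(J-t_1(x))}$. For $t<t_*$ we have $4^{bt}=g_t^2/g_0^2\le g_t^2/\kb$. Hence, by (T3) and (T4),
\[
\sum_{x\in E}4^{bt_1(x)}\le|E|+\frac{4^b}{\kb}\sum_{t<t_*}g_t^2(H_{g_t}+K_{g_t})=\bigO(\kb\log^2n).
\]
By~\eqref{eq:tau}, the total probability of this case is at most $\Gamma n^{-\eta}=o(1)$.

\emph{The case $t_2(x)=t>t_1(x)$.}
Now some non-edge $y\in S$ is contained in $\spn(c_{t-1}(x))$ but not in $\spn(c_t(x))$. For every $t'\ge t$, the cell $c_{t'}(y)$ differs from $c_{t'}(x)$. It is also non-defective. Indeed, its span lies in $\spn(c_{t-1}(x))$, whose only edge is $x$, and it cannot contain $x$, because $x$ is not internal and the two cells differ. Since $y\in S$, the event $\cB_{c_{t'}(y)}$ occurs in every family of every stage $t'\ge t$.

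For fixed $x$, $t$ and $y$, the second bound in Lemma~\ref{lem:half} shows that all this has probability at most $\Gamma16^{-b(J-t)}$. There are at most $2(\nh/g_{t-1})^2\le2\cdot4^{b(t_*-t+1)}$ choices of $y$. Summing over them gives at most $\Gamma16^{-b\tau}\le\Gamma\kb^{-1}n^{-2\eta}$. The sum over $x$ and $t$ is $o(1)$.

\emph{Running time.}
W.h.p.\ $\Split$ takes $\bigO(\kb\log n)$ time and $|S\setminus E|\le\sqrt{\kb}$. In each family, registering the non-edges of $S$ and the internal edges costs $\bigO(\sqrt{\kb}\,p_0)=\bigO(\kb)$. Any other edge costs $\bigO(1)$ unless its two blocks have the same line, which has probability $p_0^{-2}$. These coincidences cost $\bigO(p_0\log n)=o(\kb\log n)$ in expectation over all families. So Step 3 takes $\bigO(\kb\log n)$ time w.h.p.
\end{proof}

\subsection{Global Analysis of the Coupled Scheme}\label{sec:coupled}

By Lemma~\ref{lem:split}, w.h.p.\ $\cC$ contains every defective ordinary cell and $|\cC|\le6\kb$. Fix such a set $\cC$; it is independent of the coupled families. At most $12\kb/D_0$ blocks lie in more than $D_0$ cells of $\cC$, and they meet at most $12\kb D/D_0=o(\kb)$ edges. Hence all but $o(\kb)$ ordinary edges belong to cells of $\cC_0$.

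For an ordinary pair $x$, let $\gamma(x)$ be the score that $x$ would receive in Step 3 if $E_1$ were replaced by $E$. Let $\gamma_f(x)$ be the same sum without the families in fold $f$. Define $F_f$ as the set of ordinary cells $c$ with at least one of the following properties.
\begin{enumerate}[label=(\alph*),itemsep=1pt]
\item An edge $x$ belongs to $c$, and $c\notin\cC_0$, or $x$ is crowded, or $\gamma_f(x)<(1-4\eta)\Delta$.
\item We have $c\in\cC_0$, and some non-edge $x$ in $c$ has $\gamma_f(x)\ge(1-7\eta)\Delta$ and no negative test outside fold $f$.
\end{enumerate}
The set $F_f$ does not depend on the families in fold $f$. Each of its cells has an edge or lies in $\cC_0$, so every block lies in at most $D+D_0=o(p)$ of them.

\begin{lemma}\label{lem:small}
For every fold $f$, we have $\E[|F_f|]=o(\kb)$.
\end{lemma}

\begin{proof}
The first two alternatives in (a) concern $o(\kb)$ edges. For an edge $x$, a family in which it has rank $\rho$ contributes $w_\rho$ exactly when $\cA_{\rho-1}(x)$ occurs. So $\gamma_f(x)$ is a sum of independent terms in $[0,w_s]$. By Lemma~\ref{lem:poisson}, its mean is at least
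\[
(1-\delta)\Delta(I_L-\xi w_s)\ge(1-\eta)(1-2\eta)\Delta\ge(1-3\eta)\Delta .
\]
Chebyshev's inequality gives $\Pp[\gamma_f(x)<(1-4\eta)\Delta]=\bigO(1/\Delta)=o(1)$.

For a non-edge $x$ and a family in which it has rank $\rho$, let $\Psi$ equal $0$ on $\cA_s(x)$, equal $e^{w_\rho}$ on $\cA_{\rho-1}(x)\setminus\cA_s(x)$, and equal $1$ otherwise. By Lemma~\ref{lem:poisson} and the definition of $w_\rho$,
\[
\E[\Psi]\le1-a_\rho+\xi+e^{w_\rho}(a_\rho-\tfrac12+2\xi)=1+\xi+2\xi e^{w_\rho}\le1+\eta .
\]
The product of these independent variables over the families outside fold $f$ equals $e^{\gamma_f(x)}$ when $x$ has no negative test there. By Markov's inequality, $x$ satisfies the condition in (b) with probability at most
\[
(1+\eta)^\Delta e^{-(1-7\eta)\Delta}\le e^{-(1-8\eta)\Delta}\le e^{-(1+\eta)\Delta_*},
\]
where we used $\eta\le1/80$. Finally, $Ne^{-(1+\eta)\Delta_*}\le\kb e^{-\eta\Delta_*}=o(\kb)$.
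\end{proof}

Call a family of an ordinary cell $c$, lying in fold $f$, \emph{disturbed} for $c$ if one of the tests of $c$ contains a pair that belongs to a cell of $F_f\setminus\{c\}$.

\begin{lemma}\label{lem:disturb}
W.h.p., every ordinary cell has at most $\delta\Delta$ disturbed families.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:small}, there is a sequence $\kappa_n\to0$ such that w.h.p.\ $|F_f|\le\kappa_n\kb$ for all $f$. Condition on the families outside fold $f$, and suppose that $|F_f|\le\kappa_n\kb$. In a family of the fold, condition also on the lines of the atoms of $c$. Any other block has an atom in a given test of $c$ with probability at most $Q/p$, independently over blocks. A cell of $F_f\setminus\{c\}$ is not diagonal, so it has either two blocks outside $c$ or one block outside $c$ and one in common with it. The family is thus disturbed with probability at most
\[
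\zeta:=Q^2\Bigl(\kappa_n\kb\,\frac{Q^2}{p^2}+2(D+D_0)\frac Qp\Bigr)=o(1).
\]
The families in the fold are independent. Hence more than $\delta^2\Delta$ of them are disturbed for $c$ with probability at most $2^\Delta\zeta^{\delta^2\Delta}\le n^{-3}$. Take a union bound over the $M$ folds and the $\bigO(n^2)$ cells.
\end{proof}

An ordinary cell is \emph{wrong} if $E_1$ and $E$ differ on it after Step 3.

\begin{lemma}\label{lem:induct}
Suppose that Step 1 finds exactly the exceptional edges and that the conclusion of Lemma~\ref{lem:disturb} holds. Then every wrong cell lies in $F_f$ for every $f$.
\end{lemma}

\begin{proof}
We use induction on the colour. Let $c$ be an ordinary cell, assume the claim for all smaller colours, and let $x$ be a pair in $c$. If a family contributes differently to $\sigma(x)$ and to $\gamma(x)$, then the test of $x$ contains a pair of smaller rank on which $E_1$ and $E$ differ. This pair belongs to a wrong cell of smaller colour. By induction, the family is disturbed for $c$. Hence $|\sigma(x)-\gamma(x)|\le\delta\Delta w_s\le\eta\Delta/2$. Since also $0\le\gamma(x)-\gamma_f(x)\le\eta\Delta/2$, we have
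\begin{equation}\label{eq:sand}
\gamma_f(x)-\eta\Delta/2\le\sigma(x)\le\gamma_f(x)+\eta\Delta\qquad\text{for every }f.
\end{equation}
Now suppose that $c\notin F_f$ for some $f$. By (b) and~\eqref{eq:sand}, no non-edge of $c$ is added to $E_1$. If an edge belongs to $c$, then by (a) it is the only one, $c\in\cC_0$, and the edge is accepted by~\eqref{eq:sand}. So $c$ is not wrong.
\end{proof}

There is a margin of at least $\eta\Delta/2$ on each side of the acceptance threshold in this proof. The weights may therefore be stored with fixed precision.

\begin{lemma}\label{lem:final}
W.h.p., both of the following hold.
\begin{enumerate}[label=(\roman*),itemsep=1pt]
\item For every ordinary edge $x$, the event $\cA_s(x)$ occurs in at least $4\delta\Delta$ families.
\item For every ordinary pair $x$, the test of $x$ contains an edge $y\ne x$ from the cell of $x$ in at most $\delta\Delta$ families.
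\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:poisson}, $\Pp[\cA_s(x)]\ge\frac12-\xi$ in each of the $\Delta$ independent families of $x$. Since $\log(1+2\xi)\le\eta$, statement (i) fails for a given edge with probability at most
\[
2^{\Ent(4\delta)\Delta}\bigl(\tfrac12+\xi\bigr)^{(1-4\delta)\Delta}\le2^{-(1-2\eta)\Delta}\le2^{-(1+\eta)\Delta_*}=o(1/\kb).
\]
Statement (ii) fails for a given pair with probability at most $2^\Delta\xi^{\delta\Delta}\le2^{-6\Delta}\le n^{-3}$. Union bounds complete the proof.
\end{proof}

\subsection{Proof of the Main Theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Number of queries.}
There are at most $\frac12h^2(1/L+s/P)\le\eta h^2$ exceptional pairs of distinct classes. Each induces an Erd\H{o}s--R\'enyi graph with $(4+o(1))\kb/h^2$ expected edges. By~\eqref{eq:order}, the seed uses at most $24\eta\kb\log n$ queries. Localization has at most $(2\eta+o(1))\log n$ stages of six families, and so uses at most $18\eta\kb\log n$ queries. By Lemma~\ref{lem:win}, the coupled families use
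\[
\nu s(h/L)^2\,m\,p^2=(1+o(1))\,\Delta\kb/\ln2=(1+10\eta+o(1))\,T^*
\]
queries. By~\eqref{eq:order} again, the total is at most $(1+53\eta)T^*\le(1+\epsilon)T^*$.

\emph{Exact recovery.}
There are constantly many seed instances, and together they cover all exceptional pairs, including those inside a class. By Theorem~\ref{thm:split}, Step 1 is correct w.h.p. We may also assume that $G$ is typical, that $\cC$ is as in Section~\ref{sec:coupled}, and that the conclusions of Lemmas~\ref{lem:disturb}--\ref{lem:final} hold. Let $c\in\cC$. In a family that is not disturbed for $c$, Lemma~\ref{lem:induct} shows that $E_1$ and $E$ agree on all pairs outside $c$ that lie in a test of $c$.

If $x$ is an edge in $c$, every undisturbed family in which $\cA_s(x)$ occurs counts towards $U(x)$. Hence $U(x)\ge4\delta\Delta-\delta\Delta=3\delta\Delta$. If $x$ is a non-edge in $c$, an undisturbed family counts only when the test of $x$ contains an edge of $c$. Hence $U(x)\le2\delta\Delta$. Every ordinary edge belongs to a cell of $\cC$, so the output is $E$.

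\emph{Decoding time.}
Steps 1 and 2 take $\bigO(\kb\log n)$ time w.h.p., with sorting used to form $\cC_0$ and to order it by colour. Whenever a pair enters $E_1$, we register it in the $\bigO(\log n)$ coupled families whose windows contain it, with a separate counter for each rank. There are $\bigO(\kb)$ such pairs. The $o(p)$ internal edges cost $o(\kb)$ per family. Any other pair of $E_1$ lies in one of $\bigO(\kb)$ cells determined by $G$ and $\cC$, and each of these cells holds at most $r$ pairs of $E_1$. Such a pair is costly only if two atoms of its cell have the same line. The expected number of cells in which this happens is $\bigO(\kb Q^2/p^2)=\bigO(1)$ per family. Registration thus takes $\bigO(\kb\log n)$ time w.h.p.

Using the counters, we find in constant time the \emph{status} of a test of a cell $c$: absent, negative, positive with a relevant pair of $E_1$, or positive without one. Relevant means of smaller rank in Step 3, and outside $c$ in Step 4. In the latter case we discount the at most one pair of $E_1$ in $c$. The status vector of $c$ has $\Delta Q^2=\bigO(\log n)$ entries. Together with the vertex symbols, it determines the decision on $c$.

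Scanning the pairs of $c$ takes time $\bigO((\nh/g)^2\log n)$. Over all cells this is
\[
\bigO(n^{2-2\eta}\log n+\kb\log n)=\bigO(n^2),
\]
which proves (i). Alternatively, tabulate the decisions of Steps 3 and 4 for each of the $\bigO(n^2)$ cells and each of the $4^{\Delta Q^2}=n^{\bigO(1)}$ status vectors. This takes polynomial time and uses only the design. Each cell of $\cC$ then costs $\bigO(\log n)$ plus the size of its output, which proves (ii).

\emph{Converse.}
We use~\cite[Theorem~1]{BPS22}. It states that if $N$ items are defective independently with probability $q$, where $q\le1/2$ and $qN\to\infty$, then for every fixed $\epsilon'>0$, any non-adaptive group testing strategy whose success probability is bounded away from zero uses at least $(1-\epsilon')\min\{T^*,N\}$ tests. An edge-detecting query is the group test consisting of all pairs inside the queried set. Taking $\epsilon'=\epsilon/2$ gives (iii).
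\end{proof}

\begin{thebibliography}{CGHL21}
\small
\bibitem[AB19]{AB19} H. Abasi and N. H. Bshouty. On learning graphs with edge-detecting queries. In \emph{ALT}, 2019.
\bibitem[ABJ14]{ABJ14} M. Aldridge, L. Baldassini and O. Johnson. Group testing algorithms: bounds and simulations. \emph{IEEE Trans. Inf. Theory}, 60, 2014.
\bibitem[ART25]{ART25} B. Austhof, L. Reyzin and E. Tani. Non-adaptive learning of random hypergraphs with queries. arXiv:2501.12771, 2025.
\bibitem[AS16]{AS16} N. Alon and J. H. Spencer. \emph{The Probabilistic Method}. Wiley, fourth edition, 2016.
\bibitem[BGK05]{BGK05} M. Bouvel, V. Grebinski and G. Kucherov. Combinatorial search on graphs motivated by bioinformatics applications: a brief survey. In \emph{WG}, 2005.
\bibitem[BPS22]{BPS22} W. H. Bay, E. Price and J. Scarlett. Optimal non-adaptive probabilistic group testing in general sparsity regimes. \emph{Information and Inference}, 11, 2022. arXiv:2006.01325.
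\bibitem[CGHL21]{CGHL21} A. Coja-Oghlan, O. Gebhard, M. Hahn-Klimroth and P. Loick. Optimal group testing. \emph{Combin. Probab. Comput.}, 30, 2021. arXiv:1911.02287.
\bibitem[CN20]{CN20} M. Cheraghchi and V. Nakos. Combinatorial group testing and sparse recovery schemes with near-optimal decoding time. In \emph{FOCS}, 2020.
\bibitem[FZ99]{FZ99} A. Jim\'enez Felstr\"om and K. Sh. Zigangirov. Time-varying periodic convolutional codes with low-density parity-check matrix. \emph{IEEE Trans. Inf. Theory}, 45, 1999.
\bibitem[J02]{J02} P. Johann. A group testing problem for graphs with several defective edges. \emph{Discrete Appl. Math.}, 117, 2002.
\bibitem[JAS19]{JAS19} O. Johnson, M. Aldridge and J. Scarlett. Performance of group testing algorithms with near-constant tests per item. \emph{IEEE Trans. Inf. Theory}, 65, 2019.
\bibitem[KRU11]{KRU11} S. Kudekar, T. Richardson and R. Urbanke. Threshold saturation via spatial coupling: why convolutional LDPC ensembles perform so well over the BEC. \emph{IEEE Trans. Inf. Theory}, 57, 2011.
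\bibitem[LFS19]{LFS19} Z. Li, M. Fresacher and J. Scarlett. Learning Erd\H{o}s--R\'enyi random graphs via edge detecting queries. In \emph{NeurIPS}, 2019. arXiv:1905.03410.
\bibitem[PS20]{PS20} E. Price and J. Scarlett. A fast binary splitting approach to non-adaptive group testing. In \emph{RANDOM}, 2020. arXiv:2006.10268.
\bibitem[PT26]{PT26} H. Pham and H. Ta. A fast hierarchical splitting approach for non-adaptive learning of random hypergraphs. arXiv:2605.09970, 2026.
\bibitem[Ta26]{Ta26} H. Ta. Non-adaptive learning of sparse Erd\H{o}s--R\'enyi graphs via affine splitting. arXiv:2609.33704, 2026.
\bibitem[TS25]{TS25} H. Ta and J. Scarlett. A fast binary splitting approach for non-adaptive learning of Erd\H{o}s--R\'enyi graphs. arXiv:2511.17240, 2025.
\bibitem[WGG24]{WGG24} H.-P. Wang, R. Gabrys and V. Guruswami. Quickly-decodable group testing with fewer tests: Price--Scarlett and Cheraghchi--Nakos's nonadaptive splitting with explicit scalars. arXiv:2405.16370, 2024.
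\end{thebibliography}

\appendix

\section{Proof of the Typical-Graph Lemma}\label{app:typ}

A vertex shares its block with fewer than $n/g$ others, and a span contains at most $8n^2/g^2$ pairs. Since $qn^2\le4\kb$, the expected number of edges in a span is at most $32\kb/g^2$, and
\begin{equation}\label{eq:means}
\operatorname{Var}(H_g)\le\E[H_g]\le2\kb/g,\qquad\E[K_g]\le32\kb^2/g^2 .
\end{equation}

\paragraph{Condition (T1).}
Level $h$ has constantly many cells. Their edge counts are binomial, with mean $(1+o(1))\kb/h^2$ for diagonal cells and $(2+o(1))\kb/h^2$ for the others. Chebyshev's inequality applies if $\epsilon_n\to0$ slowly enough.

\paragraph{Condition (T2).}
The number of edges meeting a block at level $g_0$ is binomial with mean at most $4\kb/g_0\le D/6$. The probability that some block meets at least $D$ edges is therefore at most
\[
g_0\Bigl(\frac{4e\kb}{g_0D}\Bigr)^D\le4e\kb\,2^{1-D}=o(1),
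\]
because $D\ge\kb^{1/4}$. The bounds on $H_{g_0}$ and $K_{g_0}$ follow from~\eqref{eq:g0}, \eqref{eq:means} and Markov's inequality, again for $\epsilon_n\to0$ slowly enough.

\paragraph{Condition (T3).}
Chebyshev's inequality gives $\Pp[gH_g>3\kb]\le2g/\kb$. The sum of these bounds over the levels $g\le\kb/\log n$ is at most $4/\log n$. At the first level $g\ge\kb\log n$, if there is one, $\Pp[H_g>0]\le2/\log n$, and $H_g$ is non-increasing. There are $\bigO(\log\log n)$ remaining levels, so their sum $\sum gH_g$ has mean $\bigO(\kb\log\log n)$. Markov's inequality applies.

\paragraph{Condition (T4).}
By~\eqref{eq:means}, the sum has mean $\bigO(\kb^2\log n)$, and Markov's inequality applies.

\paragraph{Condition (T5).}
At level $\nh$ a span contains at most one pair. At a level $g\ge\sqrt{\kb}\,n^\eta$, a given span contains more than $r$ edges with probability at most $(32n^{-2\eta})^{r+1}=\bigO(n^{-4})$. There are $\bigO(n^2)$ cells over all levels, so a union bound finishes the proof.\qed

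\section{Deferred Proofs}\label{app:def}

\subsection{Proof of Lemma~\ref{lem:info}}

Let $\varphi(y):=2^{-y}\ln\bigl(2^{-y}/(2^{-y}-\frac12)\bigr)$, which is continuous and nonnegative on $[0,1)$. Then $a_\rho w_\rho=\varphi(y_\rho)$ with $y_\rho=1/L+2(\rho-1)/L^2$. These $s$ points fill $[1/L,1)$ with spacing $(1-1/L)/s$. Comparing with Riemann sums on $[0,y]$ and letting $y\uparrow1$ gives $\liminf I_L\ge\int_0^1\varphi$. The substitution $a=2^{-y}$ yields
\[
\int_0^1\varphi(y)\,dy=\frac1{\ln2}\int_{1/2}^1\ln\frac a{a-1/2}\,da
=\frac1{\ln2}\Bigl[a\ln a-(a-\tfrac12)\ln(a-\tfrac12)\Bigr]_{1/2}^1=1 .
\]
\qed

\subsection{Proof of Lemma~\ref{lem:win}}

Fix two classes from different parts and a rank $\rho$. Their colour and $\rho$ determine the set of colours of the window. The other $s-1$ colours can be assigned to the other $s-1$ pairs of parts in $(s-1)!$ ways.

For each assignment, we must choose the $L(L-2)$ coordinates of the remaining classes. Writing $\mathbf u^{(i)}$ for the vector of the class in part $i$, each of the $s-1$ pairs of parts $\{i,i'\}$ prescribes the value of $u^{(i)}_{i'}+u^{(i')}_i$. Different equations involve disjoint coordinates, and each involves at least one coordinate that is still free. The number of windows in which the two classes have rank $\rho$ is therefore
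\[
\nu=(s-1)!\,P^{L(L-2)-s+1},
\]
whatever the classes and the rank. Finally, there are $s(h/L)^2$ pairs of classes from different parts, and each window has exactly one such pair of rank $1$. Hence there are $\nu s(h/L)^2$ windows.\qed

\end{document}
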